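\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A short proof of Serre's $L^2$-decay theorem for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre showed that the $L^2$-distance between the entropy solution of a one-dimensional scalar conservation law and the set of monotone functions never increases, whatever the flux. We derive this from an elementary inequality for one cell of the upwind scheme. We also give a short proof of his companion result on $L^1$-balls.
\end{abstract}

\paragraph{AMS classification:} 35L65, 35B35, 65M06.

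\paragraph{Key words:} Conservation laws, Lyapunov functions, upwind scheme.

\paragraph{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p$, and $d_2(a;{\cal Q})=\inf_{b\in\cal Q}\|a-b\|_2$. If $\alpha\le\beta$, then $\pi_{[\alpha,\beta]}s$ is the point of $[\alpha,\beta]$ nearest to the real number $s$. Finally, $s^+=\max\{s,0\}$.

\section{Introduction}

Consider the scalar conservation law
\begin{equation}\label{eq:muld}
\partial_tu+{\rm div}_x\vec f(u)=0,\qquad x\in\R^d,\ t>0,
\end{equation}
and above all its one-dimensional case
\begin{equation}\label{eq:oned}
\partial_tu+\partial_xf(u)=0,\qquad x\in\R,\ t>0.
\end{equation}
The flux is smooth and otherwise arbitrary. By Kru\v{z}kov's theorem \cite{Kru}, each bounded datum $a$ gives rise to a unique entropy solution $u(t)=S_ta$. The semi-group $(S_t)_{t\ge0}$ contracts $L^1$-distances, but in general not $L^2$-distances.

Some $L^2$-stability survives if one compares $u(t)$ with a set of functions, rather than with a single solution. Fix $u_-,u_+\in\R$, and let $\phi(x)=u_\pm$ for $\pm x>0$. N. Leger \cite{Leg} treated the case where $f$ is strictly convex and $\phi$ is an admissible shock: the $L^2$-distance from $u(t)$ to the set of translates of $\phi$ is then non-increasing. See \cite{LV} for related results on systems. D. Serre \cite{Ser} discovered that both assumptions can be dropped, provided the translates are replaced by all the monotone profiles with the same end states.

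\begin{thm}[Serre, $d=1$.]\label{th:mon}
Let $\cal M$ consist of the monotone functions that belong to $\phi+L^2(\R)$. For every bounded $a\in\phi+L^2(\R)$, the map $t\mapsto d_2(S_ta;{\cal M})$ is non-increasing.
\end{thm}

This is the main result of \cite{Ser}. It is formally stated there for $a-\phi\in L^1\cap L^\infty$, a special case of the hypothesis above. The same paper contains a second result, valid in any dimension.

\begin{thm}[Serre, $d\ge1$.]\label{th:ball}
For $r>0$, set ${\cal Q}_r=\{b\in L^\infty(\R^d)\,;\ \|b\|_1\le r\}$. For every bounded $a\in L^2(\R^d)$, the map $t\mapsto d_2(S_ta;{\cal Q}_r)$ is non-increasing.
\end{thm}

The only earlier proof of Theorem \ref{th:mon} that we know of is the original one. It describes the projection of $u(t)$ onto $\cal M$ by a convex envelope, and differentiates the distance with the help of the Rankine--Hugoniot and Oleinik conditions. This requires the projection to vary regularly in time. To secure that regularity, Serre passes to $BV$ data, polynomial fluxes and Godunov approximations, solves the Riemann problems explicitly, and applies the Tarski--Seidenberg theorem.

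We too use a difference scheme, but we never project onto $\cal M$, nor differentiate in time. We start from an {\em arbitrary} non-decreasing sequence $(b_j^0)$ and let the numerical solution $(u_j^n)$ drag it along, by the rule
\begin{equation}\label{eq:rule}
b_j^{n+1}=\pi_{[b_{j-1}^n,\,b_j^n]}\,u_j^{n+1}.
\end{equation}
The new sequence is non-decreasing, because its terms lie in consecutive intervals. The new error in the $j$-th cell is the distance from $u_j^{n+1}$ to an interval. It is thus a convex function of $u_j^{n+1}$, and a discrete entropy inequality controls it. Summing over the cells shows that $\sum_j(u_j^n-b_j^n)^2$ does not increase. Besides Kru\v{z}kov's theory, the only result on conservation laws that we quote is the convergence of the upwind scheme.

Several ingredients are borrowed. A reference profile driven by the solution is the principle of the shifts in \cite{Leg,LV}. The entropy ${\rm dist}(\cdot\,;I)^2$, for one fixed interval $I$, is among the easy examples in the introduction of \cite{Ser}, and our use of cell averages comes from the same paper. The cell entropy inequality (\ref{eq:cell}), which we reprove, is classical for monotone schemes \cite{HHL,CM}. We write it in the split form familiar from kinetic schemes \cite{Bou}. What we add is the rule (\ref{eq:rule}), together with the use of a different interval in each cell.

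\paragraph{Outline of the paper.} Section \ref{s:main} establishes the discrete estimate. In Section \ref{s:mon} we let the mesh size tend to zero and obtain Theorem \ref{th:mon}. Section \ref{s:ball}, which is independent of the others, derives Theorem \ref{th:ball} from a single entropy inequality, in place of the kinetic formulation used in \cite{Ser}.

\section{The main estimate towards Theorem \protect\ref{th:mon}}\label{s:main}

In this section all states belong to an interval $J=[-K,K]$, and we suppose that
\begin{equation}\label{eq:norm}
0\le f'\le1\quad\hbox{on }J.
\end{equation}
Paragraph \ref{ss:red} shows that this is only a choice of coordinates. The upwind scheme with $\Delta t=\Delta x$ reads
\begin{equation}\label{eq:up}
u_j^{n+1}=H(u_{j-1}^n,u_j^n),\qquad H(y,z):=z-f(z)+f(y).
\end{equation}
By the mean value theorem, $H(y,z)$ lies between $y$ and $z$, hence in $J$.

\subsection{One cell}

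Let us split $(y-c)^2$ into a part that moves to the next cell and a part that stays:
$$A(y,c)=\int_c^y2(s-c)f'(s)\,ds,\qquad B(y,c)=\int_c^y2(s-c)(1-f'(s))\,ds.$$
Whichever of $y$ and $c$ is the larger, (\ref{eq:norm}) gives
\begin{equation}\label{eq:AB}
A(y,c)\ge0,\qquad B(y,c)\ge0,\qquad A(y,c)+B(y,c)=(y-c)^2.
\end{equation}

\begin{lemma}\label{l:cell}
If $y,z,\alpha,\beta\in J$ and $\alpha\le\beta$, then
$${\rm dist}\big(H(y,z);[\alpha,\beta]\big)^2\le A(y,\alpha)+B(z,\beta).$$
\end{lemma}

\bepr
Set $v=H(y,z)$ and $\eta={\rm dist}(\cdot\,;[\alpha,\beta])^2$. The derivative $\eta'(s)=2(s-\pi_{[\alpha,\beta]}s)$ is non-decreasing, so that
$$0\le\int_v^y(\eta'(s)-\eta'(v))f'(s)\,ds+\int_v^z(\eta'(s)-\eta'(v))(1-f'(s))\,ds.$$
The terms in $\eta'(v)$ cancel, since
$$\int_v^yf'\,ds+\int_v^z(1-f')\,ds=H(y,z)-v=0.$$
Moreover, because $\eta$ vanishes on $[\alpha,\beta]$,
$$\eta(v)=\int_\alpha^v\eta'f'\,ds+\int_\beta^v\eta'\,(1-f')\,ds.$$
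Adding this identity to the inequality above, we find
\begin{equation}\label{eq:cell}
\eta(v)\le\int_\alpha^y\eta'f'\,ds+\int_\beta^z\eta'\,(1-f')\,ds.
\end{equation}
Now if $c\in[\alpha,\beta]$, then $\eta'(s)\le2(s-c)$ for $s\ge c$, and $\eta'(s)\ge2(s-c)$ for $s\le c$. With $c=\alpha$, this bounds the first integral in (\ref{eq:cell}) by $A(y,\alpha)$. With $c=\beta$, it bounds the second one by $B(z,\beta)$.
\enpr

\subsection{One time step}

\begin{prop}\label{p:step}
Let $(u_j^n)_{j\in\Z}$ and $(b_j^n)_{j\in\Z}$ take values in $J$, the second sequence being non-decreasing. Define $u_j^{n+1}$ by {\rm(\ref{eq:up})} and $b_j^{n+1}$ by {\rm(\ref{eq:rule})}. Then both new sequences take values in $J$, the second one is non-decreasing, and
$$\sum_{j\in\Z}(u_j^{n+1}-b_j^{n+1})^2\le\sum_{j\in\Z}(u_j^n-b_j^n)^2.$$
\end{prop}

\bepr
We know that $u_j^{n+1}\in J$, and by construction $b_{j-1}^n\le b_j^{n+1}\le b_j^n\le b_{j+1}^{n+1}$. Lemma \ref{l:cell} says that
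$$(u_j^{n+1}-b_j^{n+1})^2\le A(u_{j-1}^n,b_{j-1}^n)+B(u_j^n,b_j^n).$$
All terms being non-negative, we may sum over $j$ and shift the index in the series of the $A$'s. We conclude by (\ref{eq:AB}).
\enpr

\section{Proof of Theorem \protect\ref{th:mon}}\label{s:mon}

We establish a somewhat more precise statement.

\begin{thm}\label{th:comp}
Let $a,b:\R\to J=[-K,K]$, with $a$ measurable and $b$ non-decreasing. Let $t>0$, and let $L>0$ bound $|f'|$ on $J$. Then there is a non-decreasing function $\tilde b$ such that
\begin{equation}\label{eq:comp}
\|S_ta-\tilde b\|_2\le\|a-b\|_2
\end{equation}
and
\begin{equation}\label{eq:sand}
b(x-Lt)\le\tilde b(x)\le b(x+Lt)\qquad\hbox{for a.e. }x.
\end{equation}
\end{thm}

\subsection{Reductions}\label{ss:red}

\paragraph{Theorem \ref{th:comp} implies Theorem \ref{th:mon}.} Changing $(x,f)$ into $(-x,-f)$ if necessary, we may assume $u_-\le u_+$. Any $b\in\cal M$ is then bounded and non-decreasing. Its translates belong to $\phi+L^2(\R)$, hence (\ref{eq:sand}) forces $\tilde b\in\cal M$. By (\ref{eq:comp}), the bounded function $S_ta$ belongs to $\phi+L^2(\R)$, and $d_2(S_ta;{\cal M})\le\|a-b\|_2$. The infimum over $b$ gives $d_2(S_ta;{\cal M})\le d_2(a;{\cal M})$, and the semi-group property does the rest.

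\paragraph{Choice of coordinates.} If $u(t)=S_ta$, then $\hat u(t,x):=u\big(\frac t{2L},x-\frac t2\big)$ is the entropy solution with datum $a$ for the flux $\frac s2+\frac{f(s)}{2L}$, which satisfies (\ref{eq:norm}). Since $u(t,x)=\hat u(2Lt,x+Lt)$, it suffices to prove Theorem \ref{th:comp} under assumption (\ref{eq:norm}), with (\ref{eq:sand}) replaced by
\begin{equation}\label{eq:sandb}
b(x-t)\le\tilde b(x)\le b(x)\qquad\hbox{for a.e. }x.
\end{equation}

\subsection{Facts about the upwind scheme}

Given an integer $N\ge1$, put $h=t/N$ and $I_j=[(j-\frac12)h,(j+\frac12)h)$. Start the scheme (\ref{eq:up}) from the mean values $u_j^0$ of $a$ over the cells $I_j$. Call $u^h$ the function equal to $u_j^N$ on $I_j$.

The scheme is conservative and consistent. It is also monotone, since by (\ref{eq:norm}) $H$ is non-decreasing in each argument on $J\times J$. The convergence theorem of M. Crandall and A. Majda \cite[Theorem 1]{CM} therefore applies. In our setting it reads: {\em if $a\in L^1(\R)$ takes values in $J$ and {\rm(\ref{eq:norm})} holds, then $u^h\to S_ta$ in $L^1(\R)$ as $N\to\infty$.}

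For $h\le1$, the restrictions of $u^h$ and of $S_ta$ to $(-R,R)$ are unchanged if we replace $a$ by $0$ where $|x|>R+t+1$. This is clear for $u^h$, and is the finite speed of propagation for $S_ta$. Hence, for every measurable $a:\R\to J$,
\begin{equation}\label{eq:conv}
u^h\longrightarrow S_ta\quad\hbox{in }L^1_{\rm loc}(\R).
\end{equation}

\subsection{End of the proof}

The mean values $b_j^0$ of $b$ over the cells form a non-decreasing sequence. Define $b_j^n$ by (\ref{eq:rule}), and call $b^h$ the function equal to $b_j^N$ on $I_j$. Applying Proposition \ref{p:step} $N$ times, and then the Cauchy--Schwarz inequality in each cell, we obtain
\begin{equation}\label{eq:disc}
\|u^h-b^h\|_2^2\le h\sum_{j\in\Z}(u_j^0-b_j^0)^2\le\|a-b\|_2^2.
\end{equation}
By induction, (\ref{eq:rule}) also gives $b_{j-N}^0\le b_j^N\le b_j^0$, whence
\begin{equation}\label{eq:sandh}
b(x-t-h)\le b^h(x)\le b(x+h).
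\end{equation}

The functions $b^h$ are non-decreasing, with values in $J$. By Helly's selection theorem, a subsequence converges pointwise to a non-decreasing function $\tilde b$. By (\ref{eq:conv}), we may also arrange that $u^h\to S_ta$ almost everywhere. Fatou's lemma turns (\ref{eq:disc}) into (\ref{eq:comp}). Since $b$ is continuous outside a countable set, (\ref{eq:sandh}) yields (\ref{eq:sandb}). Theorems \ref{th:comp} and \ref{th:mon} are proved.
\enpr

\paragraph{Remarks.}
\begin{itemize}
\item The profile $\tilde b$ depends on $a$, and need not be $S_tb$. When $b=\phi$, it is a monotone layer joining $u_-$ to $u_+$ within $|x|\le Lt$. It takes the place of Leger's shifted shock.
\item The exponent $2$ plays no special role. Let $1<p<\infty$. Take $\eta={\rm dist}(\cdot\,;[\alpha,\beta])^p$ in Section \ref{s:main}, replace $2(s-c)$ by $\partial_s|s-c|^p$, and use Jensen's inequality in (\ref{eq:disc}). The same proof gives $\|S_ta-\tilde b\|_p\le\|a-b\|_p$, with the same $\tilde b$. Thus Theorem \ref{th:mon} remains true with $L^p$ in place of $L^2$ throughout.
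\end{itemize}

\section{Proof of Theorem \protect\ref{th:ball}}\label{s:ball}

We return to equation (\ref{eq:muld}). Fix $t>0$ and set $w=S_ta$, which belongs to $(L^2\cap L^\infty)(\R^d)$. As before, it is enough to show that $d_2(w;{\cal Q}_r)\le\|a-b\|_2$ for each $b\in{\cal Q}_r$. This is obvious if $\|w\|_1\le r$, so we assume $r<\|w\|_1\le+\infty$.

We use the same thresholding as \cite{Ser}. The function $s\mapsto\int(|w|-s)^+dx$ is finite and continuous on $(0,+\infty)$, by dominated convergence and the bound $(|w|-s)^+\le w^2/s$. It tends to $\|w\|_1$ as $s\to0$, and vanishes for large $s$. It therefore equals $r$ for some $s>0$, which we now fix. With $T(z):=({\rm sgn}\,z)(|z|-s)^+$, we have $\|T(w)\|_1=r$, and in particular $T(w)\in{\cal Q}_r$.

The entropy that we need is Huber's function \cite{Hub}, written in its well-known form as an infimal convolution:
$$\eta(z):=\min_{y\in\R}\big\{(z-y)^2+2s|y|\big\}=\begin{cases}z^2&\hbox{if }|z|\le s,\\ 2s|z|-s^2&\hbox{if }|z|\ge s.\end{cases}$$
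The minimum is attained at $y=T(z)$. Since $\eta$ is convex and $0\le\eta(z)\le z^2$, the entropy inequality gives $\int\eta(w)\,dx\le\int\eta(a)\,dx$. Consequently
$$\|w-T(w)\|_2^2+2sr=\int_{\R^d}\eta(w)\,dx\le\int_{\R^d}\eta(a)\,dx\le\|a-b\|_2^2+2s\|b\|_1,$$
where the last step uses the competitor $y=b(x)$. As $\|b\|_1\le r$, we conclude that $d_2(w;{\cal Q}_r)\le\|w-T(w)\|_2\le\|a-b\|_2$.
\enpr

\end{document}
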